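\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\one{\mathbf{1}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Uc{\mathcal{U}}
\def\ee{\mathsf{e}}
\def\eps{\varepsilon}

\begin{document}

\title{\textbf{A Fredholm Equation that Determines the Optimal Investment Surface in Any Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We study irreversible investment with a stochastic price of capacity, when the economic factors and the price form a nondegenerate diffusion of any dimension with continuous coefficients. For a strictly convex running cost, we prove that the optimal boundary surface is continuous and is the unique continuous solution of a single nonlinear integral equation of Fredholm type. Neither the data nor the solution need be monotone in any state variable, and no a priori bound is imposed on the solution. For merely convex costs we find all upper semicontinuous solutions, and each of them generates an optimal policy. We also strengthen the uniqueness theorem of De Angelis, Federico and Ferrari for an individual level curve. Examples show that uniqueness can fail for degenerate diffusions, for discontinuous surfaces tested only on their graph, and for a single level of a non-monotone problem.

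\section{Introduction}

This paper concerns a firm that expands its capacity irreversibly and pays a random price for each new unit. The firm solves the singular stochastic control problem
\begin{equation}\label{V}
V(s,z):=\inf_{\nu}\E_s\bigg[\int_0^\infty e^{-rt}c(S_t,z+\nu_t)\,dt+\int_{[0,\infty)}e^{-rt}Y_t\,d\nu_t\bigg].
\end{equation}
Here $S=(X,Y)$ is a diffusion in $\R^n$, $X$ is a vector of economic factors, $Y$ is the price of capacity, $\nu$ is cumulative investment and $c$ is convex in its last argument. It is optimal to keep the capacity above a surface $s\mapsto z^*(s)$. Our aim is to determine this surface by an integral equation.

De Angelis, Federico and Ferrari \cite{DFF} treated \eqref{V} for independent one-dimensional $X$ and $Y$. They assume that the function
\[
F(s,z):=c_z(s,z)+ry-\mu_n(s),\qquad s=(x,y),
\]
where $\mu_n$ is the drift of $Y$, decreases in $x$ and increases in $y$. Their main result, \cite[Th.~4.10]{DFF}, deals with one level curve $y^*(\,\cdot\,;z)$ of the surface at a time. Under further hypotheses on the coefficients and the transition densities, this curve is the only nontrivial solution of a Fredholm equation among continuous nondecreasing curves contained in $\{F(\cdot,z)\le0\}$. They note in \cite[Rem.~2.1]{DFF} that the proof needs independence and a scalar $X$. The surface $z^*$ itself is shown to be upper semicontinuous.

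The uniqueness argument of \cite{DFF} goes back to Peskir \cite{Pe05}, and it has been applied to other multi-factor investment problems in \cite{CS} and \cite{DF}. Christensen, Crocce, Mordecki and Salminen \cite[Sec.~2.1]{CCMS} give a version in any dimension. They assume an integral representation of the value, require the counterpart of $F<0$ on each candidate stopping set, and restrict the class of candidates by two accessibility conditions. Integral equations for a boundary surface in a mean-field game of capacity expansion are studied in \cite{DLG}. A different route is taken by Ferrari \cite{Fe}, who derives an equation for the investment boundary from the representation theorem of Bank and El Karoui \cite{BEK}. That derivation uses one-dimensional fluctuation identities, and it is observed in \cite{DFF} that it does not extend to \eqref{V}.

Regularity of multi-dimensional stopping boundaries has been obtained under various structural conditions in \cite{Pe19}, \cite{DS}, \cite{CDP} and \cite{JKPR}. For the Laplacian, the dependence of the free boundary on a monotone parameter is analysed in \cite{FRS} and \cite{CJK}.

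Without monotonicity in the state, the equation for a single level can have several solutions, even under the sign condition on $F$ (see Section \ref{sec:ex}). We therefore treat all levels together, and use only the convexity of $c$ in $z$. Let $G$ be the resolvent kernel of $S$. We prove that, for strictly convex costs, $z^*$ is the unique continuous function $\zeta\ge0$ such that
\begin{equation}\label{main}
\min\bigg\{\zeta(s),\ \int_{\{\xi\,:\,\zeta(\xi)\le\zeta(s)\}}G(s,\xi)\,F\big(\xi,\zeta(s)\big)\,d\xi\bigg\}=0\qquad\text{for all }s.
\end{equation}
Where $\zeta>0$, this is the equation of \cite{DFF} evaluated at the level $z=\zeta(s)$. It is also a multi-dimensional counterpart of the equation of \cite{Fe}.

The proof follows the running maximum of $\zeta(S_t)$ and changes level each time this maximum crosses a point of a fine grid. The integral equation says that these changes cost nothing. In the limit we obtain an identity of Bank--El Karoui type, with an error carried by the times at which $\zeta(S_t)$ equals its running maximum. We show that this error vanishes, however irregular $\zeta$ may be. The sign condition on $F$ then becomes a conclusion.

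Our contributions are as follows: $i)$ the characterization \eqref{main}, in any dimension and with no structure in the state variables, together with all solutions for merely convex costs (Theorem \ref{thm:main}); $ii)$ a uniqueness theorem for a single level, which contains \cite[Th.~4.10]{DFF} and needs no independence, no hypothesis on densities, and no continuity or domination of the candidate (Theorem \ref{thm:level}); $iii)$ examples showing that the three restrictions which remain cannot simply be dropped.

Section \ref{sec:model} describes the model and Section \ref{sec:os} studies the associated stopping problems. The uniqueness theorems and the examples are in Section \ref{sec:char}, and the optimal control is constructed in Section \ref{sec:control}. The Appendix lists the analytic results that we use and proves some auxiliary facts.

\section{The Multi-Factor Irreversible Investment Problem}\label{sec:model}

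Let $n\ge1$ and let $D\subseteq\R^{n-1}\times(0,\infty)$ be open. We work on a filtered probability space that satisfies the usual conditions and carries an $n$-dimensional Brownian motion $W$.
\begin{enumerate}
\item The state $S=(X,Y)$ takes values in $D$ and solves, under $\P_s$,
\begin{equation}\label{sde}
dS_t=\mu(S_t)\,dt+\sigma(S_t)\,dW_t,\qquad S_0=s=(x,y).
\end{equation}
\item A control $\nu$ is a nonnegative, nondecreasing, right-continuous adapted process, with $\nu_{0-}=0$. The capacity at time $t$ is $z+\nu_t$, where $z\ge0$.
\end{enumerate}

\begin{Assumption}\label{ass:S}
The coefficients $\mu$ and $\sigma$ are continuous on $D$, the matrix $a:=\sigma\sigma^\top$ is positive definite at every point, and solutions of \eqref{sde} do not leave $D$ in finite time.
\end{Assumption}

Equation \eqref{sde} then has a weak solution, which is unique in law and strong Markov \cite[Chs.~7 and 10]{SV}. Its generator is $\LL=\frac12\sum a_{ij}\partial_{ij}+\sum\mu_i\partial_i$. We fix $r>0$ and set
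\[
Rf(s):=\E_s\int_0^\infty e^{-rt}f(S_t)\,dt,\qquad g(s):=ry-\mu_n(s).
\]
We write $\Bc$ for the class of locally bounded Borel functions $f$ on $D$ such that $R|f|$ is finite everywhere.

\begin{Assumption}\label{ass:c}
\begin{itemize}
\item[(i)] The cost $c:D\times[0,\infty)\to[0,\infty)$ is convex and differentiable in $z$, and $c$ and $c_z$ are continuous.
\item[(ii)] The functions $g$, $c(\cdot,z)$ and $c_z(\cdot,z)$ belong to $\Bc$ for every $z\ge0$.
\item[(iii)] The process $e^{-rt}Y_t$ is of class (D) and tends to $0$ a.s.
\end{itemize}
\end{Assumption}

Assumptions \ref{ass:S} and \ref{ass:c} are in force from now on. Applying It\^o's formula up to exit times from compact sets, and then using (iii), we obtain
\begin{equation}\label{Rg}
Rg(s)=y.
\end{equation}

\begin{Remark}\label{rem:DFF}
The model of \cite[Th.~4.10]{DFF} satisfies these assumptions with $n=2$ and diagonal $\sigma$. Only the condition $g\in\Bc$ needs a comment. In that model $g$ is bounded below, so It\^o's formula and monotone convergence give $Rg\le y$.
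\end{Remark}

\section{The Associated Optimal Stopping Problems}\label{sec:os}

Write $F^z:=F(\cdot,z)=c_z(\cdot,z)+g$. The function $F$ is continuous and nondecreasing in $z$, and $F^z\in\Bc$. The stopping problem attached to the level $z$ is
\[
v(s,z):=\sup_\tau\E_s\bigg[\int_0^\tau e^{-rt}c_z(S_t,z)\,dt-e^{-r\tau}Y_\tau\bigg].
\]
Stopping times may be infinite, and terms discounted by $e^{-r\tau}$ are set to zero on $\{\tau=\infty\}$. By \eqref{Rg},
\begin{equation}\label{u}
u(s,z):=v(s,z)+y=\sup_\tau\E_s\int_0^\tau e^{-rt}F^z(S_t)\,dt\ \ge0 .
\end{equation}
We set $u^z:=u(\cdot,z)$, $\Cc_z:=\{u^z>0\}$ and $\Ac_z:=\{u^z=0\}$. The next two results are of a standard kind (compare \cite[Th.~3.10]{DFF}). They are proved in Appendix \ref{app:std}.

\begin{Lemma}\label{lem:R}
Let $f\in\Bc$.
\begin{enumerate}
\item For all stopping times $\theta\le\tau$,
\begin{equation}\label{dynkin}
e^{-r\theta}Rf(S_\theta)=\E_s\bigg[\int_\theta^\tau e^{-rt}f(S_t)\,dt+e^{-r\tau}Rf(S_\tau)\,\Big|\,\mathcal F_\theta\bigg].
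\end{equation}
\item $Rf\in W^{2,p}_{loc}(D)$ for all $p<\infty$, and $(r-\LL)Rf=f$ a.e. In particular $Rf\in C^1(D)$, and $f=0$ a.e.\ on $\{Rf=0\}$.
\item $Rf(s)=\int_DG(s,\xi)f(\xi)\,d\xi$, for a kernel $G\ge0$ that does not depend on $f$.
\end{enumerate}
\end{Lemma}

\begin{Proposition}\label{prop:u}
For every $z\ge0$ we have $u^z=R(F^z\one_{\Cc_z})$, and the entry time of $S$ into $\Ac_z$ is optimal in \eqref{u}. Moreover $F^z\le0$ on $\Ac_z$, and $u(s,\cdot)$ is continuous and nondecreasing.
\end{Proposition}

In particular $u$ does not depend on the filtered space. The following separation property gives all our continuity statements. It combines the quadratic growth and nondegeneracy estimates familiar from the obstacle problem (see \cite{Ca}) with a logarithmic gain from Doob's inequality.

\begin{Proposition}\label{prop:sep}
Let $F(s_0,z_0)<F(s_1,z_1)$ and $u(s_1,z_1)=0$. Suppose that for every $s$ near $s_0$ there are solutions $S,S'$ of \eqref{sde} on a common filtered space, started at $s$ and at $s':=s+s_1-s_0$, such that a.s.\ $F(S_t,z_0)\le F(S'_t,z_1)$ for all $t$. Then $u^{z_0}$ vanishes in a neighbourhood of $s_0$.
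\end{Proposition}

\noindent\textbf{Proof.} Write $u_i:=u^{z_i}$ and $d:=|s-s_0|$. Constants $C$ do not depend on $s$. Since $F(s_1,z_1)\le0$, there are $\kappa,\rho_0>0$ such that
\[
F(\xi,z_0)\le-\kappa,\qquad F(\xi',z_1)-F(\xi,z_0)\ge\kappa\qquad\text{for }|\xi-s_0|\vee|\xi'-s_1|\le\rho_0 .
\]
The coupling gives $u_0(s)\le u_1(s')$. The function $u_1$ is nonnegative, it vanishes at $s_1$, and $(r-\LL)u_1$ is locally bounded. After decreasing $\rho_0$, Harnack's inequality (see (E3) in the Appendix) therefore gives
\begin{equation}\label{quad}
u_0(s)\le u_1(s')\le Cd^2\qquad\text{for }d\le\rho_0 .
\end{equation}

\emph{Step 1.} We show that $u_0(s)=o(d^2)$. Let $\tau$ be the entry time of $S$ into $\Ac_{z_0}$, and define
\[
\Delta_t:=|S_t-s_0|\vee|S'_t-s_1|\vee\sqrt t,\qquad T_\rho:=\inf\{t:\Delta_t\ge\rho\},\qquad\theta:=\tau\wedge T_{\rho_0}\le\rho_0^2 .
\]
Using $\tau$ as a stopping rule for $S'$, we find
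\[
\kappa e^{-r\rho_0^2}\,\E\theta\le u_1(s')-u_0(s)\le Cd^2 .
\]
Doob's inequality then yields $\E\sup_{t\le\theta}\Delta_t^2\le C(d^2+\E\theta)\le Cd^2$.

For $d<\rho\le\rho_0$, apply \eqref{dynkin} on $[0,\tau\wedge T_\rho]$, where $F^{z_0}(S_t)\le0$. With \eqref{quad} this gives $u_0(s)\le C\rho^2\,\P(T_\rho<\tau)$. We sum over the $N(d)$ radii $\rho=2^{-j}\rho_0>d$, $j\ge0$. Since
\[
\sum_\rho\rho^2\one_{\{T_\rho<\tau\}}\le\tfrac43\sup_{t\le\theta}\Delta_t^2,
\]
we obtain $N(d)\,u_0(s)\le Cd^2$. The claim follows because $N(d)\to\infty$ as $d\to0$.

\emph{Step 2.} Let $m(\rho):=\sup_{|\xi-s_0|\le\rho}u_0(\xi)$, so that $m(\rho)=o(\rho^2)$. Suppose that $d\le\rho/2\le\rho_0/2$ and $u_0(s)>0$. Let $\theta$ now be the minimum of $\tau$ and the exit time of $S$ from $B_{\rho/2}(s)$, and put $I:=\E\int_0^\theta e^{-rt}dt>0$. It\^o's formula for $e^{-rt}|S_t-s|^2$ gives $\rho^2\,\E[e^{-r\theta};\theta<\tau]\le CI$. Hence, by \eqref{dynkin},
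\[
0<u_0(s)\le\big(-\kappa+Cm(\rho)\rho^{-2}\big)I .
\]
This is impossible for small $\rho$. Thus $u_0=0$ on $B_{\rho/2}(s_0)$ for such $\rho$. \hfill$\Box$

\section{Characterization of the Optimal Boundary Surface}\label{sec:char}

\subsection{The whole surface}\label{sec:surface}

In this subsection and in Section \ref{sec:control} we add a condition that keeps the surface finite. It is weaker than the condition $c_z(s,\infty)=\infty$ used for that purpose in \cite[Sec.~5]{DFF}.

\begin{Assumption}\label{ass:fin}
For every $s\in D$ there is $z\ge0$ such that $F(s,z)>0$.
\end{Assumption}

The optimal surface is $z^*(s):=\inf\{z\ge0:u(s,z)>0\}$. Let $\Uc$ be the class of all upper semicontinuous functions $\zeta:D\to[0,\infty)$. For $\zeta\in\Uc$ we denote by $\zeta_*$ its lower semicontinuous envelope, and we set
\begin{equation}\label{w}
w_\zeta(s,z):=R\big(F^z\one_{\{\zeta\le z\}}\big)(s)=\int_{\{\zeta\le z\}}G(s,\xi)F(\xi,z)\,d\xi .
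\end{equation}
By dominated convergence, $w_\zeta(s,\cdot)$ is right-continuous on $[0,\infty)$.

\begin{Definition}\label{def:sol}
A function $\zeta\in\Uc$ is a \emph{solution} if
\begin{align}
w_\zeta(s,z)&=0\qquad\text{whenever }z>0\text{ and }\zeta_*(s)\le z\le\zeta(s),\label{eq1}\\
w_\zeta(s,0)&\ge0\qquad\text{whenever }\zeta(s)=0.\label{eq0}
\end{align}
\end{Definition}

Thus the equation is imposed on the graph of $\zeta$, with any jumps filled in by vertical segments. Condition \eqref{eq0} reflects the constraint $z\ge0$. For continuous $\zeta$, the two conditions together are exactly \eqref{main}.

\begin{Proposition}\label{prop:z}
We have $z^*\in\Uc$ and $w_{z^*}=u$. If $c(s,\cdot)$ is strictly convex for every $s$, then $z^*$ is continuous.
\end{Proposition}

\noindent\textbf{Proof.} By Proposition \ref{prop:u} and Assumption \ref{ass:fin}, $z^*$ is finite and
\begin{equation}\label{Cz}
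\Cc_z=\{z^*<z\}\qquad\text{for }z>0.
\end{equation}
These sets are open, so $z^*\in\Uc$. Letting $q\downarrow z$ in $u^q=R(F^q\one_{\{z^*<q\}})$ gives $u^z=w_{z^*}(\cdot,z)$ for all $z\ge0$.

Now let $c$ be strictly convex in $z$, and let $0<z_0<z_1<z^*(s_0)$. Proposition \ref{prop:sep}, with $s_1=s_0$ and $S'=S$, shows that $z^*\ge z_0$ near $s_0$. Hence $z^*$ is also lower semicontinuous. \hfill$\Box$

\medskip
The next lemma is the key to uniqueness. It does not involve the integral equation.

\begin{Lemma}\label{lem:max}
Let $\zeta\in\Uc$, and let $\Lambda$ be the countable set of values $q$ for which $\{\zeta=q\}$ has positive Lebesgue measure. Set
\[
M:=\Big\{t\ge0:\ \zeta(S_t)=\max_{t'\le t}\zeta(S_{t'})\Big\}.
\]
Then, for every $s\in D$, $\P_s$-a.s.\ we have $\zeta(S_t)\in\Lambda$ for a.e.\ $t\in M$.
\end{Lemma}

\noindent\textbf{Proof.} Define the finite measure
\[
\pi(B):=\E_s\int_0^\infty e^{-rt}\one_M(t)\one_B(S_t)\,dt .
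\]
It is absolutely continuous by Lemma \ref{lem:R}. If the claim fails, there is a compact set $H\subset D\setminus\zeta^{-1}(\Lambda)$ of positive Lebesgue measure on which the density of $\pi$ is bounded away from zero.

If $\zeta(S_{t+h})<\zeta(S_t)$, then $t+h\notin M$. Since $M$ is progressively measurable, the Markov property gives
\[
\int_D\P_\xi\big(\zeta(S_h)<\zeta(\xi)\big)\,\pi(d\xi)\le\E_s\int_0^\infty e^{-rt}\one_M(t)\one_{M^c}(t+h)\,dt .
\]
The right-hand side tends to $0$ as $h\downarrow0$, by continuity of translations in $L^1_{loc}$ and dominated convergence. Averaging over $h$ against $\eps^{-2}e^{-h/\eps^2}dh$, we get
\begin{equation}\label{avg}
\lim_{\eps\downarrow0}\int_H\bigg(\eps^{-2}\,\E_\xi\int_0^\infty e^{-h/\eps^2}\one_{\{\zeta(S_h)<\zeta(\xi)\}}\,dh\bigg)d\xi=0 .
\end{equation}
Put $d_\eps(\xi):=\eps^{-n}\,|B_\eps(\xi)\cap\{\zeta<\zeta(\xi)\}|$, and let $\eta>0$. By Lemma \ref{lem:occ}, for small $\eps$ the integrand in \eqref{avg} is at least $\kappa(\eta)>0$ on $H\cap\{d_\eps\ge\eta\}$. Hence $d_\eps\to0$ in measure on $H$. As $d_\eps\le|B_1|$, it follows that $\int_Hd_\eps\,d\xi\to0$.

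On the other hand, $H$ is disjoint from $\zeta^{-1}(\Lambda)$, so the pairs $(\xi,\xi')\in H^2$ with $\zeta(\xi)=\zeta(\xi')$ form a null set. Exchanging $\xi$ and $\xi'$, and using Lebesgue's density theorem, we find
\[
\int_Hd_\eps\,d\xi\ \ge\ \frac{1}{2\eps^n}\big|\{(\xi,\xi')\in H^2:|\xi-\xi'|<\eps\}\big|\ \longrightarrow\ \tfrac12|B_1||H|>0 .
\]
This is a contradiction. \hfill$\Box$

\medskip
We come to our main result.

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{ass:S}, \ref{ass:c} and \ref{ass:fin} hold.
\begin{enumerate}
\item A function $\zeta\in\Uc$ is a solution if and only if
\begin{equation}\label{class}
\zeta\le z^*\quad\text{and, for every }z>0,\quad F^z=0\ \text{ a.e.\ on }\{\zeta\le z<z^*\}.
\end{equation}
In that case $w_\zeta=u$. In particular $z^*$ is the largest solution. If all the sets $\{F^z=0\}$ are null, then every solution equals $z^*$ a.e.
\item If $c(s,\cdot)$ is strictly convex for every $s$, then $z^*$ is the only solution in $\Uc$. It is therefore the unique continuous function $\zeta:D\to[0,\infty)$ that satisfies \eqref{main}.
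\end{enumerate}
\end{Theorem}

\noindent\textbf{Proof.} \emph{Sufficiency of \eqref{class}.} Under \eqref{class} we have $w_\zeta=w_{z^*}=u$ for $z>0$, and also for $z=0$ by right-continuity. Then \eqref{eq0} holds because $u\ge0$, and \eqref{eq1} follows from \eqref{Cz} and $\zeta\le z^*$.

\medskip
\emph{Necessity of \eqref{class}.} Let $\zeta$ be a solution and write $w:=w_\zeta$. Set $\tau(q):=\inf\{t\ge0:\zeta(S_t)\ge q\}$. The path $t\mapsto\zeta(S_t)$ is upper semicontinuous. Hence $\zeta(S_{\tau(q)})\ge q$ when $\tau(q)<\infty$, and $\tau(q)\le t$ if and only if $\max_{t'\le t}\zeta(S_{t'})\ge q$.

\smallskip
\emph{Step 1.} We show that, for every $z>0$,
\begin{equation}\label{zero}
w(\cdot,z)=0\ \text{ on }\{\zeta\ge z\},\qquad F^z=0\ \text{ a.e.\ on }\{\zeta=z\}.
\end{equation}
Let $\zeta(s)\ge z$, and let $\theta$ be the entry time of $S$ into the closed set $\{\zeta_*\le z\}$. For $t<\theta$ we have $\zeta(S_t)>z$. If $\theta<\infty$, then $\zeta_*(S_\theta)\le z\le\zeta(S_\theta)$ by upper semicontinuity, so $w(S_\theta,z)=0$ by \eqref{eq1}. Now \eqref{dynkin} gives $w(s,z)=0$. The second claim follows from the first and Lemma \ref{lem:R}-(2).

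As a consequence, $w(\cdot,z)=R(F^z\one_{\{\zeta<z\}})$ for $z>0$, and by \eqref{dynkin}
\begin{equation}\label{stop}
w(s,z)=\E_s\int_0^{\tau(z)}e^{-rt}F(S_t,z)\,dt\ \le\ u(s,z).
\end{equation}

\emph{Step 2.} Fix $s\in D$, levels $0<z<z'$, and a stopping time $\theta\le\tau(z')$. For $0\le k\le2^m$ put $z_k:=z+k2^{-m}(z'-z)$. Let $\tau_0:=0$ and $\tau_k:=\tau(z_k)$ for $k\ge1$, and define
\[
Z_t:=z\vee\max_{t'\le t}\zeta(S_{t'}),\qquad Z^m_t:=\max\{z_k:z_k\le Z_t\}.
\]
Then $Z^m=z_k$ on $[\tau_k,\tau_{k+1})$. We apply \eqref{dynkin} with $f=F^{z_k}\one_{\{\zeta<z_k\}}$ on the interval $[\tau_k\wedge\theta,\tau_{k+1}\wedge\theta]$. If $\tau_{k+1}$ is finite, then \eqref{zero} gives
\[
w(S_{\tau_{k+1}},z_k)=0=w(S_{\tau_{k+1}},z_{k+1}),
\]
so passing to the next level produces no extra term. Summing over $k$, we obtain
\begin{equation}\label{disc}
w(s,z)=I_m(\theta)+\E_s\big[e^{-r\theta}w(S_\theta,Z^m_\theta)\big],
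\end{equation}
where
\[
I_m(\theta):=\E_s\int_0^\theta e^{-rt}F(S_t,Z^m_t)\one_{\{\zeta(S_t)<Z^m_t\}}\,dt .
\]

For $t<\theta$ we have $z\le Z^m_t\uparrow Z_t<z'$. Hence the indicator increases to $\one_{\{\zeta(S_t)<Z_t\}}$, and $|F(S_t,Z^m_t)|\le|F^z(S_t)|+|F^{z'}(S_t)|$.

The limiting indicator can be removed. Indeed, if $\zeta(S_t)=Z_t$, then $t\in M$ and $\zeta(S_t)>0$. By Lemma \ref{lem:max}, $\zeta(S_t)\in\Lambda$ for a.e.\ such $t$. By \eqref{zero}, the countable union
\[
\bigcup_{q\in\Lambda,\ q>0}\{\zeta=q,\ F^q\neq0\}
\]
is a null set, so $S$ spends no time in it. Thus $F(S_t,Z_t)=0$ for a.e.\ $t$ with $\zeta(S_t)=Z_t$. Dominated convergence now gives
\begin{equation}\label{lim}
\lim_{m\to\infty}I_m(\theta)=\E_s\int_0^\theta e^{-rt}F(S_t,Z_t)\,dt .
\end{equation}

\emph{Step 3.} We show that $w\ge0$. Take $\theta=\tau(z')$, so that the last term in \eqref{disc} vanishes by \eqref{zero}. From \eqref{lim} and \eqref{stop},
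\begin{equation}\label{BEK}
w(s,z)=\E_s\int_0^{\tau(z')}e^{-rt}F(S_t,Z_t)\,dt\le\E_s\int_0^{\tau(z')}e^{-rt}F(S_t,z')\,dt=w(s,z').
\end{equation}
Therefore $w(s,\cdot)$ is nondecreasing on $(0,\infty)$. Its limit at $0$ is nonnegative: this follows from \eqref{zero} if $\zeta(s)>0$, and from \eqref{eq0} if $\zeta(s)=0$.

\smallskip
\emph{Step 4.} Let $\tau$ be any stopping time, and take $\theta=\tau\wedge\tau(z')$. By Step 3, the last term in \eqref{disc} is nonnegative. Since $Z_t\ge z$, \eqref{lim} gives
\[
w(s,z)\ge\E_s\int_0^{\tau\wedge\tau(z')}e^{-rt}F(S_t,z)\,dt .
\]
The function $\zeta$ is bounded on compact sets, so $\tau(z')\uparrow\infty$ as $z'\uparrow\infty$. Hence $w(s,z)\ge u(s,z)$, and \eqref{stop} shows that $w=u$ for $z>0$.

By \eqref{zero} and \eqref{Cz}, we now have $\{\zeta\ge z\}\subseteq\{z^*\ge z\}$ for all $z>0$, that is, $\zeta\le z^*$. Finally, $R(F^z\one_{\{\zeta\le z\}})=u^z$ vanishes on $\{z^*\ge z\}$. Lemma \ref{lem:R}-(2) gives the second part of \eqref{class}.

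\medskip
\emph{Uniqueness.} The set $\{\zeta<z^*\}$ is the union of the sets $\{\zeta\le z<z^*\}$ over rational $z>0$. This proves the last assertion of part 1.

For part 2, suppose that $\zeta(s)<z_0<z_1<z^*(s)$. By Proposition \ref{prop:z}, the nonempty set $\{\zeta<z_0\}\cap\{z^*>z_1\}$ is open. By \eqref{class}, both $F^{z_0}$ and $F^{z_1}$ vanish a.e.\ on it, which contradicts strict convexity. \hfill$\Box$

\begin{Remark}
\textbf{1.} The first equality in \eqref{BEK} is a localized form of the backward equation of \cite{BEK}. The point here is that it follows from the Fredholm equation for an arbitrary candidate $\zeta$.

\textbf{2.} The weak inequality in \eqref{w} matters. If the integral were taken over $\{\zeta<z\}$, every constant would be a solution.

\textbf{3.} For $c(s,z)=\frac12(z-k(s))^2$, equation \eqref{main} says that $\zeta(s)$, when positive, is the average of $k-g$ over $\{\zeta\le\zeta(s)\}$ with weight $G(s,\cdot)$.
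\end{Remark}

\subsection{A single level}\label{sec:level}

We now fix $z\ge0$ and show that monotonicity in $y$ can take the place of monotonicity in $z$. In this subsection we assume pathwise uniqueness for \eqref{sde}, and we write $S^s$ for the strong solution started at $s$. Assumption \ref{ass:fin} is not needed.

\begin{Definition}\label{def:mon}
A unit vector $\ee$ is a \emph{monotone direction} if:
\begin{itemize}
\item[(i)] every line parallel to $\ee$ meets $D$ in a convex set;
\item[(ii)] $F^z$ is nondecreasing in the direction $\ee$;
\item[(iii)] whenever $s,s+h\ee\in D$ and $h>0$, a.s.\ $S^{s+h\ee}_t-S^s_t\in[0,\infty)\ee$ for all $t$.
\end{itemize}
\end{Definition}

Let $\ee_1,\dots,\ee_n$ be the coordinate vectors. Condition (iii) holds for $\ee_n$ whenever $X$ solves an autonomous, pathwise unique equation, because two solutions of \eqref{sde} coincide after they meet. The noises of $X$ and $Y$ may be correlated, and the coefficients of $Y$ may depend on $X$.

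Let $D=E\times(\underline y,\overline y)$. For upper semicontinuous $b:E\to[\underline y,\overline y]$, set
\[
K_b:=\{(x,y)\in D:y\le b(x)\},\qquad w^b:=R\big(F^z\one_{D\setminus K_b}\big).
\]
We consider the equation
\begin{equation}\label{level}
w^b=0\quad\text{on }D\cap\partial K_b .
\end{equation}
By \eqref{Rg}, it can be written as $-y=R\big(c_z(\cdot,z)\one_{D\setminus K_b}-g\one_{K_b}\big)(x,y)$. For continuous $b$ this is the equation of \cite[Th.~4.10]{DFF}. Define $y^*(x):=\inf\{y:u^z(x,y)>0\}$, with $\inf\emptyset=\overline y$.

\begin{Theorem}\label{thm:level}
Suppose that $\ee_n$ is a monotone direction and that $F^z$ is strictly increasing in $y$. Then $y^*$ is continuous, $\Ac_z=K_{y^*}$, and $y^*$ solves \eqref{level}. Moreover:
\begin{enumerate}
\item $y^*$ is the only upper semicontinuous solution $b$ of \eqref{level} such that
\[
\liminf_{y\downarrow\underline y}w^b(x,y)\ge0\ \text{ if }b(x)=\underline y,\qquad F^z(x,\cdot)\le0\ \text{ if }b(x)=\overline y .
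\]
\item Suppose also that $E$ is a product of intervals and that $-\ee_1,\dots,-\ee_{n-1}$ are monotone directions. Then $y^*$ is nondecreasing in each variable. Every upper semicontinuous solution $b$ of \eqref{level} that is nondecreasing in each variable and has $\emptyset\ne K_b\ne D$ equals $y^*$.
\end{enumerate}
\end{Theorem}

\noindent\textbf{Proof.} \emph{Existence.} By \eqref{u}, $u^z$ is nondecreasing in every monotone direction. Hence $\Ac_z=K_{y^*}$, and $y^*$ is nondecreasing in case 2. It is upper semicontinuous because $\Ac_z$ is closed. If $\underline y<y_0<y_1<y^*(x_0)$, then Proposition \ref{prop:sep}, with $s_i=(x_0,y_i)$ and $z_0=z_1=z$, gives $y^*\ge y_0$ near $x_0$. So $y^*$ is continuous. By Proposition \ref{prop:u}, it satisfies \eqref{level} and the two conditions in part 1.

\emph{Uniqueness.} Let $b$ be as in part 1 or part 2, and write $K:=K_b$, $w:=w^b$. Applying \eqref{dynkin} up to the hitting time of $\partial K$ gives $w=0$ on $K$. By Lemma \ref{lem:push}, $w$ is nondecreasing in the direction $\ee_n$, and in case 2 also in the directions $-\ee_i$, $i<n$. In case 2 these directions define a lattice order on $D$, for which $K$ is a lower set.

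\emph{Step 1.} We have $w\ge0$. In case 1 this follows from monotonicity in $y$ and the condition at $\underline y$. In case 2, any point of $D$ and any point of $K$ have a common lower bound. It lies in $K$, where $w=0$.

\emph{Step 2.} We have $F^z\le0$ on $K$. Suppose first that $F^z>0$ on a ball $B$ centred at a point of $D\cap\partial K$. Then $w\ge0$ and $(r-\LL)w\ge0$ on $B$, and $w$ vanishes at the centre. The strong maximum principle gives $w=0$ on $B$. Hence $F^z=0$ a.e.\ on the nonempty open set $B\setminus K$, which is absurd. So $F^z\le0$ on $D\cap\partial K$.

In case 1, the claim follows from monotonicity in $y$ and the condition at $\overline y$. In case 2, a point $s\in K$ and a point of $D\setminus K$ have a common upper bound $s'\notin K$. The segment $[s,s']$ meets $\partial K$ at a point above $s$, so $F^z(s)\le0$.

\emph{Step 3.} By \eqref{dynkin} and Steps 1 and 2, $w(s)\ge\E_s\int_0^\tau e^{-rt}F^z(S_t)\,dt$ for every $\tau$. Equality holds for the entry time into $K$. Thus $w=u^z$, and so $b\le y^*$. By Lemma \ref{lem:R}-(2), $F^z=0$ a.e.\ on the open set $\{b(x)<y<y^*(x)\}$. Since $F^z$ is strictly increasing in $y$, this set is empty. \hfill$\Box$

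\begin{Remark}
In the model of \cite[Th.~4.10]{DFF}, both $\ee_2$ and $-\ee_1$ are monotone directions, and $F^z$ is strictly increasing in $y$. By Remark \ref{rem:DFF}, part 2 therefore contains that theorem. We have not used their hypotheses on the transition densities and the derivatives of these, or the $C^{1+\delta}$ regularity of the coefficients. The candidate need not be continuous or lie in $\{F^z\le0\}$.
\end{Remark}

\subsection{Three examples of non-uniqueness}\label{sec:ex}

Let $r=4$ and $dY_t=Y_t\,dt+\sqrt2\,Y_t\,dW_t$ on $(0,\infty)$. Then $g(y)=3y$, the process $\log Y$ is a driftless Brownian motion, and
\[
G(y,\eta)=\frac1{4\eta}\Big(\frac{y\wedge\eta}{y\vee\eta}\Big)^2 .
\]

\noindent\textbf{1. Nondegeneracy cannot be dropped.} Let $X_t=(x/y)e^tY_t$, so that $X$ and $Y$ are perfectly correlated geometric Brownian motions. For $\lambda>0$ put $\zeta(x,y):=\lambda x/y$. Then $\zeta(S_t)>\zeta(S_0)$ for all $t>0$, and hence $R(F^{\zeta(s)}\one_{\{\zeta\le\zeta(s)\}})(s)=0$. For every cost there are thus infinitely many continuous solutions.

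\medskip
\noindent\textbf{2. The vertical segments in \eqref{eq1} cannot be dropped.} Take $n=1$ and $c=\frac12(z-7)^2$, so that $F=z-7+3y$. For $\alpha\in(0,1)$ set $\zeta:=(7-h)^+$, where
\[
h(y):=6y\ \text{ for }y\notin(\alpha,1],\qquad h(y):=\frac{2(3y^4+y^3-\alpha^3)}{y^4+y^2-\alpha^2}\ \text{ for }y\in(\alpha,1].
\]
The $y$-derivative of the fraction equals $-6$ at $y=\alpha=1$. So, for $\alpha$ close to $1$, $h$ is strictly decreasing on $(\alpha,1]$. Moreover
\[
h(\alpha+)=6,\qquad h(1)-6\alpha=\frac{4(1-\alpha)^2(2+\alpha)}{2-\alpha^2}>0 .
\]
Hence $\zeta\in\Uc$. The set $\{h\ge h(y)\}$ equals $(\alpha,y]\cup(1,\infty)$ for $y\in(\alpha,1]$, and $[y,\infty)$ otherwise. In both cases, direct integration shows that $h(y)$ is the average of $3\eta$ over this set with weight $G(y,\eta)$. This is \eqref{main} for $y<y_0:=7/6$.

For $y\ge y_0$ we have $\zeta(y)=0$, and
\[
w_\zeta(y,0)=y-\tfrac32y_0+\frac{y_0^3}{2y^2}\ge0
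\]
by the inequality of arithmetic and geometric means. Thus the discontinuous function $\zeta$ satisfies \eqref{main} at every point. The same computation with $h(y)\equiv6y$ and Theorem \ref{thm:main} give $z^*(y)=(7-6y)^+$, so $\zeta\neq z^*$.

\medskip
\noindent\textbf{3. Without monotonicity, one level is not enough.} Take $n=1$, $m(y):=\frac12-(\log y)^2-3y$, and
\[
c(y,z):=\frac{\big((1+y)z+m(y)\big)^2}{2(1+y)} .
\]
This cost is strictly convex in $z$, our assumptions hold, and $F^0=\frac12-(\log y)^2$. On $K:=\{\log y\ge1\}$ we have $F^0<0$. At the boundary point of $K$,
\[
R(F^0\one_{D\setminus K})=\frac14\int_0^\infty e^{-2t}\Big(\frac12-(1-t)^2\Big)dt=0 .
\]
So $K$ solves the equation at level $0$ and satisfies the sign condition. However, $\Ac_0$ is invariant under $y\mapsto1/y$, and therefore $K\ne\Ac_0$. Theorem \ref{thm:main} still determines the surface in this example.

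\section{The Optimal Control}\label{sec:control}

Every solution of the integral equation gives an optimal policy, even when the solution is not unique. The argument is the decomposition by levels of Baldursson and Karatzas \cite{BK}, also used in \cite[Sec.~5]{DFF}.

\begin{Theorem}
Let Assumptions \ref{ass:S}, \ref{ass:c} and \ref{ass:fin} hold, and let $\zeta\in\Uc$ be a solution. Then, for all $(s,z)$, the control
\[
\nu^\zeta_t:=\Big(\max_{t'\le t}\zeta(S_{t'})-z\Big)^+
\]
is optimal in \eqref{V}. Moreover $V_z=v$.
\end{Theorem}

\noindent\textbf{Proof.} The process $\nu^\zeta$ is finite, adapted and right-continuous, because $\zeta$ is upper semicontinuous. For any control $\nu$, let $J(\nu)$ be its expected cost, and put $\tau_q:=\inf\{t:z+\nu_t\ge q\}$ for $q>z$. Then
\begin{align*}
\int_{[0,\infty)}e^{-rt}Y_t\,d\nu_t&=\int_z^\infty e^{-r\tau_q}Y_{\tau_q}\,dq,\\
c(S_t,z+\nu_t)-c(S_t,z)&=\int_z^\infty c_z(S_t,q)\one_{\{\tau_q\le t\}}\,dq .
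\end{align*}
Since $c$ is nonnegative and convex, $\int_z^\infty c_z(\cdot,q)^-dq\le c(\cdot,z)\in\Bc$. We may therefore interchange the integrals. Using \eqref{Rg} and \eqref{dynkin}, we get
\[
J(\nu)-J(0)=\int_z^\infty\bigg(RF^q(s)-\E_s\int_0^{\tau_q}e^{-rt}F^q(S_t)\,dt\bigg)dq\ \ge\ \int_z^\infty\big(RF^q-u^q\big)(s)\,dq .
\]
For $\nu=\nu^\zeta$ we have $\tau_q=\tau(q)$, and equality holds by \eqref{stop} and $w_\zeta=u$. Thus $\nu^\zeta$ is optimal, and
\[
V(s,z)=R\big(c(\cdot,z)\big)(s)+\int_z^\infty(RF^q-u^q)(s)\,dq .
\]
Differentiating in $z$ and using \eqref{Rg} gives $V_z=u-y=v$. \hfill$\Box$

\appendix
\section{Appendix}

We use the following facts for $h\in W^{2,p}_{loc}$, with $p>n$, and for balls compactly contained in $D$.
\begin{itemize}
\item[(E1)] For bounded Borel $f$ and continuous $\varphi$, the problem $(r-\LL)h=f$ in $B$, $h=\varphi$ on $\partial B$, has a unique solution in $W^{2,p}_{loc}(B)\cap C(\overline B)$ \cite[Cor.~9.18]{GT}.
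\item[(E2)] For $B'\Subset B$, $\|h\|_{W^{2,p}(B')}\le C(\|h\|_{L^p(B)}+\|(r-\LL)h\|_{L^p(B)})$. The coefficients enter $C$ only through their bounds and the ellipticity and modulus of continuity of $a$ \cite[Th.~9.11]{GT}.
\item[(E3)] If $h\ge0$, then $\sup_{B_\rho}h\le C(\inf_{B_\rho}h+\rho^2\|(r-\LL)h\|_{L^\infty(B_{4\rho})})$ for small $\rho$, with $C$ independent of $\rho$ \cite[Ths.~9.20 and 9.22]{GT}.
\item[(E4)] If $h\ge0$ and $(r-\LL)h\ge0$ in a ball, and $h$ vanishes at an interior point, then $h\equiv0$ there \cite[Th.~9.6]{GT}.
\item[(E5)] The first and second derivatives of $h$ vanish a.e.\ on $\{h=0\}$ \cite[Lemma~7.7]{GT}.
\item[(E6)] The process $S$ spends no time in Lebesgue null sets, and It\^o's formula holds for $h$ up to exit times from compact sets \cite[Ch.~2]{Kr}.
\end{itemize}

\subsection{Proofs of Lemma \ref{lem:R} and Proposition \ref{prop:u}}\label{app:std}

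\noindent\textbf{Proof of Lemma \ref{lem:R}.} Part 1 is the strong Markov property, and part 3 follows from (E6). For part 2 we may assume $f\ge0$. Let $T$ be the exit time from a ball $B$, and consider
\[
h(s):=\E_s\bigg[\int_0^Te^{-rt}f(S_t)\,dt+e^{-rT}\varphi(S_T)\bigg].
\]
For continuous $\varphi$, (E1) and (E6) show that $h\in W^{2,p}_{loc}(B)$ and $(r-\LL)h=f$. By (E2) and a monotone class argument, the same holds for bounded Borel $\varphi$. By truncation, (E3) and (E2), it holds for every $\varphi\ge0$ for which $h$ is finite. The choice $\varphi=Rf$ gives $h=Rf$. The last claim follows from (E5). \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:u}.} Write $f:=F^z$ and $\chi_\eps(t):=1\wedge(1-t/\eps)^+$. The map
\[
\phi\mapsto R\big(f+f^-\chi_\eps(\phi)\big)
\]
sends the closed convex set $\{\phi\in C(D):|\phi|\le R|f|\}$ into itself. For the topology of locally uniform convergence, it has relatively compact range by (E2), and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $\phi_\eps$.

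If $\phi_\eps(s)<0$, then \eqref{dynkin} up to the first time $\tau$ at which $\phi_\eps(S)\ge0$ gives $\phi_\eps(s)=\E_s\int_0^\tau e^{-rt}f^+(S_t)\,dt\ge0$, a contradiction. So $\phi_\eps\ge0$. Then \eqref{dynkin} with an arbitrary $\tau$ gives $\phi_\eps\ge u^z$. Stopping at the first time that $\phi_\eps(S)\le\eps$ gives $\phi_\eps\le u^z+\eps$.

Thus $\phi_\eps\to u^z$ uniformly and, by (E2), weakly in $W^{2,p}_{loc}$. On each compact subset of $\Cc_z$ we have $\chi_\eps(\phi_\eps)=0$ for small $\eps$. Together with (E5), this gives $(r-\LL)u^z=f\one_{\Cc_z}$ a.e. Now apply (E6) up to the exit times from an exhausting sequence of compact sets. The terminal terms vanish in the limit because $0\le u^z\le R|f|$, and we obtain $u^z=R(f\one_{\Cc_z})$. Optimality of the entry time follows from \eqref{dynkin}.

If $F^z(s)>0$, stopping on exit from a small ball shows that $u^z(s)>0$. Finally, $0\le u^{z'}-u^z\le R(F^{z'}-F^z)$ for $z<z'$, which gives the last assertion. \hfill$\Box$

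\subsection{Two auxiliary lemmas}

\begin{Lemma}\label{lem:occ}
Let $H\subset D$ be compact and let $\eta>0$. There are $\kappa,\eps_0>0$ such that
\[
\eps^{-2}\,\E_\xi\int_0^\infty e^{-t/\eps^2}\one_B(S_t)\,dt\ge\kappa
\]
for all $\xi\in H$, $\eps<\eps_0$, and Borel sets $B\subseteq B_\eps(\xi)$ with $|B|\ge\eta\eps^n$.
\end{Lemma}

\noindent\textbf{Proof.} Otherwise there are $\eps_k\to0$, $\xi_k\to\xi$ and sets $B^k$ along which the left-hand side tends to $0$. Define
\[
\phi_k(p):=\eps_k^{-2}\,\E_{\xi_k+\eps_kp}\int_0^\infty e^{-t/\eps_k^2}\one_{B^k}(S_t)\,dt\in[0,1].
\]
By Lemma \ref{lem:R}-(2) with discount rate $\eps_k^{-2}$, we have $(1-\LL_k)\phi_k=\one_{(B^k-\xi_k)/\eps_k}$ for $|p|<3$. Here $\LL_k$ has coefficients $a(\xi_k+\eps_kp)$ and $\eps_k\mu(\xi_k+\eps_kp)$.

By (E2), a subsequence converges on $\{|p|<2\}$, uniformly and weakly in the Sobolev norm, to some $\phi\ge0$ with $\phi(0)=0$. The limit satisfies
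\[
\phi-\tfrac12\sum a_{ij}(\xi)\partial_{ij}\phi=\vartheta,\qquad\vartheta\ge0,\qquad\int\vartheta\ge\eta .
\]
The strong maximum principle gives $\phi\equiv0$, and hence $\vartheta=0$. This is a contradiction. \hfill$\Box$

\begin{Lemma}\label{lem:push}
Assume pathwise uniqueness, and let $\ee$ be a monotone direction. Let $K$ be relatively closed in $D$, and suppose that $s-h\ee\in K$ whenever $s\in K$, $h>0$ and $s-h\ee\in D$. If $w:=R(F^z\one_{D\setminus K})$ vanishes on $K$, then $w$ is nondecreasing in the direction $\ee$.
\end{Lemma}

\noindent\textbf{Proof.} We have $w\in C^1(D)$, and the shape of $K$ gives $\partial_\ee w=0$ on $K$. Fix $s$ and $s'=s+h\ee$ with $h>0$, and write $S:=S^s$, $S':=S^{s'}$. Let $D_m\uparrow D$ be an exhaustion by compact sets containing $s$ and $s'$. Let $T$ be the minimum of $m$ and the first time at which $S$ or $S'$ leaves $D_m$. The union $Q$ of all segments parallel to $\ee$ with endpoints in $D_m$ is a compact subset of $D$. Let $\omega$ be a modulus of continuity of $\partial_\ee w$ on $Q$.

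For $\delta>0$ we construct a process $\widetilde S$ started at $s$. It follows \eqref{sde}, driven by the same $W$. Whenever it lies in $K$ and differs from $S'$, it is pushed in the direction $\ee$ by the amount $\delta\wedge|S'-\widetilde S|$, repeatedly if necessary. The solution is a measurable function of its initial point and of the Brownian path \cite[Th.~21.14]{Ka}, so Definition \ref{def:mon}-(iii) applies after each push. Hence $\widetilde S_t$ stays in the segment $[S_t,S'_t]$, and it coincides with $S'$ once the two have met.

Let $N$ be the number of pushes in $[0,T]$. All of them, except possibly the last, have size $\delta$. Stop the equation for $\ee\cdot\widetilde S$ at the earlier of $T$ and the $j$-th push, take expectations, and let $j\to\infty$. This gives
\[
\delta\,\E N\le C_m+\delta,\qquad C_m:=\operatorname{diam}Q+m\sup_Q|\mu| .
\]
In particular $\widetilde S$ is well defined on $[0,T]$.

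Each push starts in $K$, and so changes $w$ by at most $\delta\omega(\delta)$. Between pushes, either $\widetilde S=S'$ or both processes lie outside $K$. In both cases $(F^z\one_{D\setminus K})(\widetilde S_t)\le(F^z\one_{D\setminus K})(S'_t)$. Applying \eqref{dynkin} to $S'$, and to $\widetilde S$ between pushes, we obtain
\[
w(s')-w(s)\ge\E\big[e^{-rT}\big(w(S'_T)-w(\widetilde S_T)\big)\big]-(C_m+\delta)\,\omega(\delta).
\]
By Definition \ref{def:mon}, $|w|\le R|F^z|(S_T)+R|F^z|(S'_T)$ on the segment $[S_T,S'_T]$. The expectation above is therefore at least
\[
-2\,\E\int_T^\infty e^{-rt}\big(|F^z(S_t)|+|F^z(S'_t)|\big)\,dt .
\]
Letting $\delta\to0$ and then $m\to\infty$ gives $w(s')\ge w(s)$. \hfill$\Box$

\end{document}
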